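# An elementary proof of the Bergman property for the unitary group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ricard and Rosendal proved that the unitary group of separable infinite-dimensional Hilbert space is Cayley bounded and has uncountable cofinality. We deduce this from one commutator identity and one factorization of a unitary into four factors. The only Hilbert space tools used are orthonormal bases and orthogonal direct sums.

## 1. Introduction

Let $H$ be a separable, infinite-dimensional, complex Hilbert space, and let $U$ be its unitary group, regarded as a discrete group. For $W\subseteq U$, write $W^k$ for the set of products of $k$ elements of $W$.

**Theorem.** *If $W_1\subseteq W_2\subseteq\cdots$ are subsets of $U$ with union $U$, then $U=W_m^{24}$ for some $m$. Consequently:*

1. *$U$ is not the union of a countable increasing chain of proper subgroups.*
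2. *If $S$ is a symmetric generating set of $U$ containing $1$, then $U=S^k$ for some $k$.*
3. *Every isometric action of $U$ on a metric space has bounded orbits.*

Statements 1 and 2 together form the main theorem of Ricard and Rosendal [RR].

### Previous proofs

Bergman [Be] proved statements 1 and 2 for infinite symmetric groups. The proof for $U$ in [RR] has three parts:

- A diagonal argument and the Brown–Pearcy theorem that every unitary is a commutator [BP] control a block-diagonal subgroup.
- A long operator-matrix computation, using polar decomposition and functional calculus, shows that $U$ is finitely generated over that subgroup.
- Baire category and Pettis' theorem turn finite generation into bounded generation.

The authors note that a uniform exponent exists but that they could not compute it. They also suggest that Baire category should be avoidable.

The simplest later proof I know is Dowerk's [Do], which also covers II₁ factors and properly infinite von Neumann algebras. As I recall it, it combines a diagonal argument with manipulations of symmetries, and relies on the theorem that every unitary is a product of boundedly many symmetries [HK, Fi]. That theorem rests on spectral theory. I had no access to the literature other than [RR], so this comparison and the credits below are from memory. The proof depends on none of these references.

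### What is new

The contribution is a complete proof in two short lemmas. It uses no spectral theorem, functional calculus, polar decomposition or Baire category, and it imports no theorem on commutators or products of symmetries.

- **Lemma 1** performs the diagonal argument with a single explicit commutator. It removes both the Brown–Pearcy theorem and the intermediate step of realizing all unitaries of a subspace as restrictions of elements of some $W_n$.
- **Lemma 2** writes $U$ as a product of four fixed subgroups, by choosing two orthonormal sequences. It replaces the whole of the second and third parts of [RR].

### Sources of ideas

Producing a commutator from an infinite repetition and a shift is the classical "swindle" (compare Anderson [An]). Encoding a sequence of group elements in a single element appears in Galvin [Ga], and in work on distortion and its relation to Bergman's property [CF]. Lemma 2 is in the spirit of the factorizations of permutations in [DNT, Ga, Be]. Its last step resembles an argument with finite-dimensional subspaces in [RR, Proposition 4].

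## 2. The proof

All subspaces are closed. For a subspace $K\subseteq H$, let $U(K)$ be the subgroup of $U$ consisting of the unitaries that fix $K^\perp$ pointwise. Note that $vU(K)v^{-1}=U(vK)$ for $v\in U$.

Call a subspace $X\subseteq K$ a **half of $K$** if both $X$ and $K\cap X^\perp$ are infinite-dimensional. Matching orthonormal bases gives the following fact.

> $(*)$ If $X$ and $Y$ are halves of $K$, then some $u\in U(K)$ maps $X$ onto $Y$. It can be chosen to extend any given linear isometry of $X$ onto $Y$.

**Lemma 1.** *Let $W_1\subseteq W_2\subseteq\cdots$ have union $U$, and let $Y$ be a half of $H$. Then $U(Y)\subseteq W_m^6$ for some $m$.*

*Proof.* Write
$$
H=\bigoplus_{n\ge1}\ \bigoplus_{j\in\mathbb Z}X_{n,j},
$$
where each $X_{n,j}$ is a copy of $\ell_2$. Let $t_n\in U$ be the shift of row $n$: it carries each copy $X_{n,j}$ identically onto $X_{n,j+1}$, and it fixes the other rows pointwise. Replacing $W_n$ by $W_n\cap W_n^{-1}$ and passing to a subsequence, we may assume that $W_n$ is symmetric and contains $t_n$.

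We claim that $U(X_{n,0})\subseteq W_n^4$ for some $n$. If not, choose $g_n\in U(X_{n,0})\setminus W_n^4$ for every $n$. Let $a$ be the block-diagonal unitary that, for every $n$, acts on $X_{n,j}$ as a copy of $g_n$ if $j\ge0$ and as the identity if $j<0$. Then $a$ and $t_nat_n^{-1}$ agree outside row $n$, and on row $n$ their blocks are
$$
\begin{array}{c|ccccccc}
j&\cdots&-2&-1&0&1&2&\cdots\\ \hline
a&\cdots&1&1&g_n&g_n&g_n&\cdots\\
t_nat_n^{-1}&\cdots&1&1&1&g_n&g_n&\cdots
\end{array}
$$
Hence
$$
g_n=a\,t_n\,a^{-1}\,t_n^{-1}\qquad\text{for every }n.
$$
But $a\in W_n$ for some $n$, and then $g_n\in W_n^4$. This contradiction proves the claim.

Fix $n$ as in the claim. By $(*)$, there is $v\in U$ with $vX_{n,0}=Y$. Choose $m\ge n$ with $v\in W_m$. Then $U(Y)=vU(X_{n,0})v^{-1}\subseteq W_m^6$. ∎

**Lemma 2.** *Let $H=A\oplus B\oplus C$ be an orthogonal decomposition into infinite-dimensional subspaces. Then*
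$$
U=U(C^\perp)\,U(B^\perp)\,U(A^\perp)\,U(C^\perp).
$$

*Proof.* Let $g\in U$. There are orthonormal sequences $(x_i)$ in $A$ and $(y_j)$ in $B$ such that
$$
gx_i\perp y_j\qquad\text{for all }i,j.
$$
Indeed, choose them in the order $x_1,y_1,x_2,y_2,\dots$. Each new unit vector must satisfy only finitely many orthogonality conditions in an infinite-dimensional space.

Let $E$ be the closed span of $x_2,x_4,x_6,\dots$, and let $F$ be the closed span of all the $y_j$. Then $gE$ is a half of $F^\perp$, because the vectors $gx_i$ are orthonormal and all lie in $F^\perp$, and $gE$ is spanned by those of even index.

The subspaces $A,B,E,F$ are all halves of $C^\perp=A\oplus B$. By $(*)$, there are $p,q\in U(C^\perp)$ with $pA=E$ and $qB=F$. Put $h=q^{-1}gp$. Then $hA=q^{-1}(gE)$ is a half of $q^{-1}(F^\perp)=B^\perp$.

Since $A$ is also a half of $B^\perp=A\oplus C$, fact $(*)$ gives $r\in U(B^\perp)$ that agrees with $h$ on $A$. Then $s=r^{-1}h$ fixes $A$ pointwise, so $s\in U(A^\perp)$. Thus $g=q\,r\,s\,p^{-1}$ has the required form. ∎

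**Proof of the Theorem.** Fix $A,B,C$ as in Lemma 2. The subspaces $A^\perp,B^\perp,C^\perp$ are halves of $H$. By Lemma 1, for large $m$ the set $W_m^6$ contains $U(A^\perp)$, $U(B^\perp)$ and $U(C^\perp)$. Lemma 2 now gives $U=W_m^{24}$.

For statement 1, if the $W_n$ are subgroups, then $U=W_m^{24}=W_m$.

For statement 2, take $W_n=S^n$, which gives $U=S^{24m}$.

For statement 3, fix a point $z$ of the metric space and take $W_n=\{g: d(gz,z)\le n\}$. Since $d(ghz,z)\le d(gz,z)+d(hz,z)$, we get $d(gz,z)\le 24m$ for all $g\in U$. ∎

## 3. Two complements

Neither of these is needed for the Theorem.

**The exponent can be lowered to 15.** Normalize the chain as in Lemma 1. Choosing $g_n$ outside $W_nt_nW_nt_n^{-1}$ instead of $W_n^4$ gives the same contradiction. So for some $n$, writing $t=t_n$ and $V=W_ntW_n$, we have $U(X_{n,0})\subseteq Vt^{-1}$.

The four subgroups in Lemma 2 have the form $v_iU(X_{n,0})v_i^{-1}$ for $i=1,\dots,4$. Put $c_i=t^{-1}v_i^{-1}v_{i+1}$ for $i=1,2,3$. Then
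$$
U=v_1^{-1}\,U\,v_4t\subseteq Vc_1Vc_2Vc_3V\subseteq W_m^{15}
$$
as soon as $m\ge n$ and $c_1,c_2,c_3\in W_m$.

**Other Hilbert spaces.** The proof applies word for word to the orthogonal group of real $\ell_2$.

It also applies to real or complex Hilbert spaces of any infinite Hilbert dimension $\kappa$. Read "of dimension $\kappa$" for "infinite-dimensional", and use copies of $\ell_2(\kappa)$ in Lemma 1. In Lemma 2, choose $x_i,y_i$ for $i<\kappa$ by transfinite recursion. Each step imposes fewer than $\kappa$ orthogonality conditions, and these can be met because fewer than $\kappa$ vectors cannot span a dense subspace of a Hilbert space of dimension $\kappa$. Finally, replace the even and odd indices by a partition of $\kappa$ into two sets of size $\kappa$.
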